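# A short proof of the Carleson measure theorem in strongly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Abate and Saracco describing the Carleson measures of the Bergman spaces $A^p(D)$, $0<p<+\infty$, of a strongly pseudoconvex bounded domain by means of the Berezin transform and of Kobayashi balls. It uses the submean inequality on ellipsoids and one family of holomorphic functions with positive real part. No off-diagonal estimate for the Bergman kernel is needed, and a $C^2$ boundary suffices. We also recover their results on uniformly discrete sequences.

## 0. Introduction

Carleson measures first appeared in Carleson's work [C] on the corona problem, in connection with the Hardy spaces of the disk. Here we deal with the Bergman spaces $A^p(D)=L^p(D)\cap\mathcal O(D)$ of a bounded domain $D\subset\mathbb C^n$, taken with respect to the Lebesgue measure $\nu$. A finite positive Borel measure $\mu$ on $D$ is called a *Carleson measure* of $A^p(D)$ when, for some $C>0$,
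$$\int_D|f|^p\,d\mu\le C\int_D|f|^p\,d\nu\qquad\text{for all } f\in A^p(D).$$

These measures were described in Euclidean terms by Hastings [H] in the disk, by Cima and Wogen [CW] in the ball, and by Cima and Mercer [CM] in strongly pseudoconvex domains. Descriptions in terms of invariant balls are due to Luecking [Lu] and to Duren and Weir [DW]. Another invariant description involves the Bergman kernel $K$, through the *Berezin transform*
$$B\mu(z)=\int_D\frac{|K(\zeta,z)|^2}{K(z,z)}\,d\mu(\zeta).$$
In strongly pseudoconvex domains, the case $p=2$ of this description goes back to H. Li [Li]. The general result is the main theorem of Abate and Saracco [AS] (the complete statement is Theorem 2.3 below).

**Theorem 0.1:** *Let $D\subset\subset\mathbb C^n$ be strongly pseudoconvex, and $0<p<+\infty$. For a finite positive Borel measure $\mu$ on $D$, being a Carleson measure of $A^p(D)$ is equivalent to the boundedness of $B\mu$, and also to the boundedness of $\mu(B)/\nu(B)$ as $B$ ranges over the Kobayashi balls of any fixed radius.*

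The proof in [AS] combines Fefferman's expansion of the kernel [F], the independence of $p$ proved in [CM], the description of Kobayashi balls in [KM] and [Li], localization and boundary estimates for the Kobayashi distance, and a covering lemma. Later, Thuc [T] found a brief argument for the Berezin criterion when $p=2$, valid in many other domains as well. Its inputs are Błocki's estimate on sublevel sets of the pluricomplex Green function and a lower bound for $|K(z,\zeta)|$ on those sets, obtained by comparing invariant metrics. The $A^2$ theory on domains with bounded intrinsic geometry (see [COT, Section 2]) rests on a similar off-diagonal lower bound, due to Zimmer.

We shall prove the whole theorem without any of these results. Beyond the basic properties of the objects in the statement, we use only Hörmander's existence theorem for $\bar\partial$, once and without weights. Two observations make this possible.

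The first is that the Berezin criterion needs only the size of $K$ *on the diagonal*. If the submean inequality at $a$ is applied to $|f|^p|K(\cdot,a)|^2$ rather than to $|f|^p$, the kernel appears in the integral by itself, and never has to be bounded from below away from $a$.

The second is that one test function with *positive real part* does all the remaining work. It has powers of every order, so all exponents $p$ are treated together. By the Schwarz lemma it stays away from zero on Kobayashi balls of any radius, and this bounds both their $\mu$-measure and their volume. It also gives the lower bound for $K(a,a)$.

The individual devices have precedents. The test function comes from the classical construction of peak functions out of the Levi polynomial (see [G] and [R]), and specially built test functions are used in [CM] too. Our ellipsoids play the role of the polydisks of [KM] and [Li]. Fubini's theorem replaces coverings in [ZZ, Lemma 51] and in [T]. A kernel factor is inserted in a submean inequality in [PTW], on the disk and the ball, and in [T, Section 2], where a factor of the explicit kernel of a Hartogs triangle is used. Our contribution is to combine them so that the estimates listed above are no longer needed.

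Sections 1 and 2 contain the complete proof. Section 3 shows that the results of [AS] on uniformly discrete sequences follow from the same lemmas.

## 1. Ellipsoids, test functions and Kobayashi balls

From now on $D\subset\subset\mathbb C^n$ is a strongly pseudoconvex domain with $C^2$ boundary, and $\nu$ is normalized so that the unit ball $B^n$ has volume $1$. We fix a $C^2$ defining function $\psi\colon\mathbb C^n\to\mathbb R$, positive in $D$ and negative off $\overline D$, with $d\psi\ne0$ on $\partial D$, such that $-\psi$ is strictly plurisubharmonic in a neighbourhood of $\overline D$ (see, e.g., [CS, Section 3.4]). We may take $\psi\equiv-1$ outside a compact set, so that its second derivatives are bounded and uniformly continuous.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $D$ and $\psi$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. A subscript $r$ allows dependence on $r$ too.

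Let $k_D$ be the Kobayashi distance, and for $a\in D$ and $r\in(0,1)$ put
$$B_D(a,r)=\{z\in D\mid\tanh k_D(a,z)<r\}.$$
We need only that $k_D$ is a continuous distance, that holomorphic maps do not increase Kobayashi distances, and two model cases: $\tanh k(0,w)=|w|$ in $B^n$, and $\tanh k(\xi,\zeta)=|\xi-\zeta|/|\xi+\bar\zeta|$ in the right half-plane.

For $a\in D$ write $\partial\psi_a(v)=\sum_j\frac{\partial\psi}{\partial z_j}(a)v_j$, and define a Hermitian norm on $\mathbb C^n$ by
$$|v|_a^2=\frac{|v|^2}{\psi(a)}+\frac{|\partial\psi_a(v)|^2}{\psi(a)^2}.$$
This Hermitian form has determinant $\bigl(\psi(a)+|\partial\psi_a|^2\bigr)/\psi(a)^{n+1}$, and the numerator is continuous and positive on $\overline D$. So there is a complex linear isomorphism $L_a$ of $\mathbb C^n$ with
$$|L_aw|_a=|w|\quad\text{for all } w,\qquad\quad|\det L_a|^2\approx\psi(a)^{n+1}.\tag{1.1}$$
By Taylor's formula, for all $a\in D$ and $v\in\mathbb C^n$,
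$$|\psi(a+v)-\psi(a)|\le2|\partial\psi_a(v)|+C|v|^2\le\bigl(2|v|_a+C|v|_a^2\bigr)\,\psi(a).\tag{1.2}$$
Fix $\varepsilon>0$ with $2\varepsilon+C\varepsilon^2\le\frac12$, and consider the ellipsoids
$$E(a,r)=\{a+v\mid|v|_a<\varepsilon r\}.$$

**Lemma 1.1:** *Let $a\in D$ and $r\in(0,1)$. Then:*

(i) *$E(a,r)\subset B_D(a,r)$, and $\psi\approx\psi(a)$ on $E(a,r)$;*

(ii) *$\nu\bigl(E(a,r)\bigr)\approx_r\psi(a)^{n+1}$;*

(iii) *every nonnegative plurisubharmonic function $u$ on $D$ satisfies*
$$u(a)\lesssim_r\frac1{\psi(a)^{n+1}}\int_{E(a,r)}u\,d\nu\approx\int_{E(a,r)}\frac{u}{\psi^{n+1}}\,d\nu.$$

*Proof:* Put $\Phi(w)=a+\varepsilon L_aw$. By (1.2) we have $\frac12\psi(a)\le\psi\le\frac32\psi(a)$ on $\Phi(B^n)$. Hence $\Phi$ maps $B^n$ holomorphically into $D$, and so $E(a,r)=\Phi(rB^n)\subset B_D(a,r)$. Part (ii) follows from (1.1). Part (iii) is the submean inequality for $u\circ\Phi$ on $rB^n$, combined with (i) and (ii). ∎

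To build the test functions we use the following theorem ([Hö, Theorem 4.4.2] with zero weight). *If $\Omega\subset\mathbb C^n$ is a bounded pseudoconvex open set and $\alpha$ is a $\bar\partial$-closed $(0,1)$-form with coefficients in $L^2(\Omega)$, then $\bar\partial u=\alpha$ has a solution with $\|u\|_{L^2(\Omega)}\le C_\Omega\|\alpha\|_{L^2(\Omega)}$.*

**Lemma 1.2:** *For every $a\in D$ there is a holomorphic function $\varphi_a$ on $D$ such that*
$$\operatorname{Re}\varphi_a>0,\qquad|\varphi_a(a)|\ge\frac12,\qquad|\varphi_a(z)|\lesssim\frac1{1+|z-a|_a}\quad\text{for all } z\in D.$$

*Proof:* All constants below are independent of $a$. Consider the holomorphic polynomial
$$g_a(a+v)=2\psi(a)+2\,\partial\psi_a(v)+\sum_{j,k}\frac{\partial^2\psi}{\partial z_j\partial z_k}(a)\,v_jv_k.$$
Taylor's formula gives
$$\operatorname{Re}g_a(a+v)=\psi(a)+\psi(a+v)-\sum_{j,k}\frac{\partial^2\psi}{\partial z_j\partial\bar z_k}(a)\,v_j\bar v_k+o(|v|^2),$$
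uniformly in $a$. Since $-\psi$ is strictly plurisubharmonic near $\overline D$, there are $c,s>0$ such that
$$\operatorname{Re}g_a(z)\ge\psi(a)+\psi(z)+c|z-a|^2\qquad\text{if }|z-a|\le4s.\tag{1.3}$$
Choose $0<\eta\le cs^2/2$ so small that $\Omega=\{\psi>-\eta\}$ is bounded and $-\psi$ is plurisubharmonic on it. Then $\Omega\supset\overline D$ is pseudoconvex, because $1/(\psi+\eta)$ is a plurisubharmonic exhaustion function. Cover $\Omega$ with the two open sets
$$U=\{z\in\Omega\mid|z-a|<3s\},\qquad V=\{z\in\Omega\mid|z-a|>s\}.$$

Fix a smooth $\chi\colon\mathbb C^n\to[0,1]$ equal to $1$ on $\{|v|\le3s\}$ and supported in $\{|v|<4s\}$. Put $G_a(z)=\chi(z-a)/g_a(z)$, with the value $0$ where $\chi(z-a)=0$. By (1.3), $G_a$ is smooth on $D$, and $\operatorname{Re}G_a\ge0$ there. Again by (1.3), $\operatorname{Re}g_a\ge\eta$ on $V\cap\{|z-a|\le4s\}$. Hence $G_a$ is smooth on $V$, with $|G_a|\lesssim1$ and $|\bar\partial G_a|\lesssim1$ there, and it is holomorphic on $U\cap V$.

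The form equal to $0$ on $U$ and to $\bar\partial G_a$ on $V$ is therefore well defined, $\bar\partial$-closed and uniformly bounded on $\Omega$. Hörmander's theorem yields $u_a$ with $\|u_a\|_{L^2(\Omega)}\lesssim1$ such that $u_a$ is holomorphic on $U$ and $G_a-u_a$ is holomorphic on $V$.

Let $t=\min\{s,\operatorname{dist}(D,\partial\Omega)\}$. An open Euclidean ball of radius $t$ centered at a point of $D$ lies in $U$ or in $V$. Apply the mean value property on this ball to $u_a$ in the first case, and to $G_a-u_a$ in the second. Since both have uniformly bounded $L^2$-norm on the relevant set, and $|G_a|\lesssim1$ on $V$, we get $|u_a|\le M$ on $D$ with $M$ independent of $a$. Now set
$$\varphi_a=\psi(a)\,(G_a-u_a+M+1).$$
This function is holomorphic on $D$, and $\operatorname{Re}\varphi_a>\psi(a)\operatorname{Re}G_a\ge0$. As $G_a(a)=1/(2\psi(a))$, we also have $|\varphi_a(a)|\ge\frac12$.

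For the last estimate, let $z=a+v\in D$ and $\tau=\psi(a)+|v|^2+|\partial\psi_a(v)|$. If $|v|\le4s$, then (1.3) gives $\psi(a)+|v|^2\lesssim|g_a(z)|$, and then the definition of $g_a$ gives $|\partial\psi_a(v)|\lesssim|g_a(z)|$. So $|G_a(z)|\lesssim1/\tau$, and this is trivially true for $|v|>4s$ too. Since $\tau\lesssim1$, it follows that $|\varphi_a(z)|\lesssim\psi(a)/\tau$. Finally,
$$\psi(a)\bigl(1+|v|_a\bigr)\le\psi(a)+\sqrt{\psi(a)}\,|v|+|\partial\psi_a(v)|\le2\tau.\qquad∎$$

**Corollary 1.3:** *For $a\in D$ put $W_a=|\varphi_a|^{2n+1}$. Then:*

(i) *$\int_DW_a\,d\nu\lesssim\psi(a)^{n+1}$;*

(ii) *for every $p\in(0,+\infty)$ there is $f\in A^p(D)$ with $|f|^p=W_a$;*

(iii) *$W_a\gtrsim_r1$ on $B_D(a,r)$, for every $r\in(0,1)$;*

(iv) *$\nu\bigl(B_D(a,r)\bigr)\approx_r\psi(a)^{n+1}$, for every $r\in(0,1)$.*

*Proof:* (i) The substitution $z=a+L_aw$ and (1.1) give
$$\int_DW_a\,d\nu\lesssim|\det L_a|^2\int_{\mathbb C^n}\frac{d\nu(w)}{(1+|w|)^{2n+1}}\lesssim\psi(a)^{n+1}.$$

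(ii) Take the principal branch of $\varphi_a^{(2n+1)/p}$.

(iii) Since $\varphi_a$ maps $D$ into the right half-plane, for $z\in B_D(a,r)$ we have
$$|\varphi_a(a)-\varphi_a(z)|\le r\,\bigl|\varphi_a(a)+\overline{\varphi_a(z)}\bigr|.$$
By the triangle inequality, $|\varphi_a(z)|\ge\frac{1-r}{1+r}|\varphi_a(a)|\ge\frac{1-r}4$.

(iv) The upper bound follows from (i) and (iii), and the lower bound from Lemma 1.1. ∎

## 2. Carleson measures

Let $k_z=K(\cdot,z)/\sqrt{K(z,z)}$ be the normalized Bergman kernel, so that $\|k_z\|_2=1$ and $B\mu(z)=\int_D|k_z|^2\,d\mu$. The size of $K$ on the diagonal is classical, and can be read off from Section 1.

**Lemma 2.1:** *We have $K(a,a)\approx\psi(a)^{-(n+1)}$ for all $a\in D$.*

*Proof:* Recall that $K(a,a)$ is the supremum of $|f(a)|^2/\|f\|_2^2$ over all nonzero $f\in A^2(D)$. Lemma 1.1(iii), with $u=|f|^2$ and $r=\frac12$, gives the upper bound. The function $f$ with $|f|^2=W_a$ given by Corollary 1.3 yields the lower bound. ∎

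The next inequality takes the place of all off-diagonal estimates.

**Lemma 2.2:** *For every $f\in\mathcal O(D)$, $p\in(0,+\infty)$ and $a\in D$,*
$$|f(a)|^p\lesssim\int_D|f(z)|^p\,|k_z(a)|^2\,d\nu(z).$$

*Proof:* The function $u=|f|^p|K(\cdot,a)|^2$ is plurisubharmonic, because its logarithm is. Since $|K(z,a)|^2=K(z,z)|k_z(a)|^2$, Lemma 1.1(iii) gives
$$|f(a)|^pK(a,a)^2\lesssim\int_{E(a,1/2)}|f(z)|^p\,|k_z(a)|^2\,\frac{K(z,z)}{\psi(z)^{n+1}}\,d\nu(z).$$
By Lemmas 2.1 and 1.1(i), the fraction is $\approx K(a,a)^2$ on $E(a,1/2)$. Dividing by $K(a,a)^2$ we obtain the assertion. ∎

We can now prove the theorem in its complete form, [AS, Theorem 2.4].

**Theorem 2.3:** *Let $D\subset\subset\mathbb C^n$ be a strongly pseudoconvex domain with $C^2$ boundary. For a finite positive Borel measure $\mu$ on $D$, the following conditions are equivalent:*

(i) *$\mu$ is a Carleson measure of $A^p(D)$ for some $p\in(0,+\infty)$;*

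(i′) *$\mu$ is a Carleson measure of $A^p(D)$ for all $p\in(0,+\infty)$;*

(ii) *$B\mu$ is bounded;*

(iii) *for every $r\in(0,1)$ there is $C_r>0$ with $\mu\bigl(B_D(a,r)\bigr)\le C_r\,\nu\bigl(B_D(a,r)\bigr)$ for all $a\in D$;*

(iv) *the condition in* (iii) *holds for some $r\in(0,1)$.*

*Proof:* (i)⟹(iii): Let $C$ be the Carleson constant for the given $p$. By Corollary 1.3,
$$\mu\bigl(B_D(a,r)\bigr)\lesssim_r\int_DW_a\,d\mu\le C\int_DW_a\,d\nu\lesssim_rC\,\nu\bigl(B_D(a,r)\bigr).$$

(iii)⟹(iv) and (i′)⟹(i) are trivial.

(iv)⟹(i′): Let $f\in A^p(D)$. The relation $z\in B_D(a,r)$ is symmetric in $a$ and $z$. So Lemma 1.1, Tonelli's theorem and Corollary 1.3(iv) give
$$\begin{aligned}
\int_D|f|^p\,d\mu&\lesssim_r\int_D\int_{B_D(a,r)}\frac{|f(z)|^p}{\psi(z)^{n+1}}\,d\nu(z)\,d\mu(a)\\
&=\int_D|f(z)|^p\,\frac{\mu\bigl(B_D(z,r)\bigr)}{\psi(z)^{n+1}}\,d\nu(z)\lesssim_rC_r\int_D|f|^p\,d\nu.
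\end{aligned}$$

(i′)⟹(ii): Apply the Carleson inequality with $p=2$ to the unit vectors $k_z$.

(ii)⟹(i′): Integrating Lemma 2.2 with respect to $d\mu(a)$ and using Tonelli's theorem, we get
$$\int_D|f|^p\,d\mu\lesssim\int_D|f|^p\,B\mu\,d\nu\le\Bigl(\sup_DB\mu\Bigr)\int_D|f|^p\,d\nu.\qquad∎$$

**Remark 2.1:** None of the implicit constants depends on $p$ or on $\mu$. Hence the best Carleson constant of $\mu$ for $A^p(D)$ is comparable to $\sup_DB\mu$, uniformly in $p\in(0,+\infty)$.

## 3. Uniformly discrete sequences

A sequence $\Gamma=\{z_j\}\subset D$ is *uniformly discrete* if $\inf_{j\ne k}k_D(z_j,z_k)>0$. In that case the balls $B_D(z_j,r)$ are pairwise disjoint for small $r$. Let $N(a,r,\Gamma)$ be the number of indices $j$ with $z_j\in B_D(a,r)$. We write $d(z)$ for the Euclidean distance from $z$ to $\partial D$, so that $d\approx\psi$ on $D$.

If $z\in B_D(a,r)$, Lemma 1.2 and Corollary 1.3(iii) force $|z-a|_a\lesssim_r1$, and then (1.2) gives $\psi(z)\lesssim_r\psi(a)$. By symmetry,
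$$\psi\approx_r\psi(a)\qquad\text{on }B_D(a,r).\tag{3.1}$$
With this we recover [AS, Theorems 3.2 and 3.6].

**Theorem 3.1:** *For a sequence $\Gamma=\{z_j\}\subset D$ the following conditions are equivalent:*

(i) *$\Gamma$ is a finite union of uniformly discrete sequences;*

(ii) *$\sup_{a\in D}N(a,r,\Gamma)<+\infty$ for some (and then all) $r\in(0,1)$;*

(iii) *$\mu_\Gamma=\sum_jd(z_j)^{n+1}\delta_{z_j}$ is a Carleson measure of $A^p(D)$ for some (and then all) $p\in(0,+\infty)$.*

*Proof:* (i)⟹(iii): We may assume that the balls $B_D(z_j,r)$ are pairwise disjoint. Summing Lemma 1.1(iii) over $j$ gives $\sum_jd(z_j)^{n+1}|f(z_j)|^p\lesssim_r\|f\|_p^p$ for every $p$. The choice $f\equiv1$ shows that $\mu_\Gamma$ is finite.

(iii)⟹(ii): For every $r$, (3.1) and Corollary 1.3(iv) give
$$N(a,r,\Gamma)\approx_r\mu_\Gamma\bigl(B_D(a,r)\bigr)\big/\nu\bigl(B_D(a,r)\bigr),$$
which is bounded by Theorem 2.3.

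(ii)⟹(i): We argue as in [AS, Lemma 3.1]. Suppose $N(\cdot,r,\Gamma)\le N$. Proceeding in order, give $z_j$ one of $N$ colours not taken by the at most $N-1$ earlier terms lying in $B_D(z_j,r)$. Each colour class is uniformly discrete. ∎

**Theorem 3.2:** *Let $\{z_j\}\subset D$ be uniformly discrete, with $d(z_j)<1$ for all $j$. If $h\colon\mathbb R^+\to\mathbb R^+$ is increasing and $\sum_{m\ge1}h(1/m)<+\infty$, then*
$$\sum_jd(z_j)^n\,h\left(-\frac1{\log d(z_j)}\right)<+\infty.$$

*Proof:* Choose $r$ so that the balls $B_D(z_j,r)$ are pairwise disjoint. For $m\ge0$ let $J_m$ be the set of indices with $e^{-m-1}\le d(z_j)<e^{-m}$. By Lemma 1.1, the ellipsoids $E(z_j,r)$ with $j\in J_m$ are disjoint, have volume $\gtrsim_re^{-m(n+1)}$, and lie in a collar $\{0<\psi<Ce^{-m}\}$, whose volume is $\lesssim e^{-m}$. Hence $J_m$ has $\lesssim_re^{mn}$ elements. So $J_0$ contributes finitely many terms to the series, and for $m\ge1$ the contribution of $J_m$ is $\lesssim_rh(1/m)$. ∎

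## References

[AS] M. Abate, A. Saracco: *Carleson measures and uniformly discrete sequences in strongly pseudoconvex domains.* J. London Math. Soc. **83** (2011), 587–605. Statements are numbered here as in the preprint arXiv:0909.3568.

[C] L. Carleson: *Interpolations by bounded analytic functions and the corona problem.* Ann. of Math. **76** (1962), 547–559.

[CM] J.A. Cima, P.R. Mercer: *Composition operators between Bergman spaces on convex domains in $\mathbb C^n$.* J. Operator Theory **33** (1995), 363–369.

[COT] W. Chen, H. Ouyang, X. Tang: *Toeplitz operators on Bergman spaces of bounded domains with bounded intrinsic geometry.* Preprint, arXiv:2612.14332, 2026.

[CS] S.-C. Chen, M.-C. Shaw: **Partial differential equations in several complex variables.** American Mathematical Society, Providence, RI, 2001.

[CW] J.A. Cima, W.R. Wogen: *A Carleson measure theorem for the Bergman space on the ball.* J. Operator Theory **7** (1982), 157–165.

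[DW] P.L. Duren, R. Weir: *The pseudohyperbolic metric and Bergman spaces in the ball.* Trans. Amer. Math. Soc. **359** (2007), 63–76.

[F] C. Fefferman: *The Bergman kernel and biholomorphic mappings of pseudoconvex domains.* Invent. Math. **26** (1974), 1–65.

[G] I. Graham: *Boundary behavior of the Carathéodory and Kobayashi metrics on strongly pseudoconvex domains in $\mathbb C^n$ with smooth boundary.* Trans. Amer. Math. Soc. **207** (1975), 219–240.

[H] W.W. Hastings: *A Carleson measure theorem for Bergman spaces.* Proc. Amer. Math. Soc. **52** (1975), 237–241.

[Hö] L. Hörmander: **An introduction to complex analysis in several variables.** North Holland, Amsterdam, 1973.

[KM] S.G. Krantz, D. Ma: *Bloch functions on strongly pseudoconvex domains.* Indiana Univ. Math. J. **37** (1988), 145–163.

[Li] H. Li: *BMO, VMO and Hankel operators on the Bergman space of strongly pseudoconvex domains.* J. Funct. Anal. **106** (1992), 375–408.

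[Lu] D. Luecking: *A technique for characterizing Carleson measures on Bergman spaces.* Proc. Amer. Math. Soc. **87** (1983), 656–660.

[PTW] S. Petermichl, S. Treil, B.D. Wick: *Carleson potentials and the reproducing kernel thesis for embedding theorems.* arXiv:math/0701851, 2007.

[R] R.M. Range: **Holomorphic functions and integral representations in several complex variables.** Springer-Verlag, Berlin, 1986.

[T] P.T. Thuc: *A remark on Carleson measures of domains in $\mathbb C^n$.* arXiv:2009.09252, 2020.

[ZZ] R. Zhao, K. Zhu: *Theory of Bergman spaces in the unit ball of $\mathbb C^n$.* arXiv:math/0611093, 2006.
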